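\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\ve{\varepsilon}
\def\Da{\Delta^{\alpha/2}}
\def\tDa{\tilde\Delta^{\alpha/2}}
\def\Lloc{L^1_{\rm loc}}
\allowdisplaybreaks

\begin{document}
\title{Fractional Burgers equation with measure data:\\ solvability, uniqueness and sharp estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $u_t=\Da u+b\cdot\nabla(u|u|^q)$ on $\RR^d$ for $d\ge1$, $\alpha\in(1,2)$ and $q>0$. For signed measures under mild control at infinity, we give a necessary and sufficient condition for solvability and prove uniqueness in a natural class. If $q(d-1)<\alpha$, nonnegative solutions correspond bijectively to uniformly locally finite nonnegative measures. If $q(d-1)\ge\alpha$, the Dirac mass admits no solution and the zero datum admits a nonzero one. For all data in the scale-invariant Morrey space we obtain sharp pointwise estimates. We apply them to $u_0=M|x|^{-\beta}$ in the full range $0<\beta<d$.
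\end{abstract}

\section{Introduction}
Let $d\ge1$, $\alpha\in(1,2)$ and $q>0$. Our subject is the Cauchy problem
\begin{equation}\label{eq:problem}
\begin{cases}u_t=\Da u+b\cdot\nabla(u|u|^q),& t>0,\ x\in\RR^d,\\ u(0,\cdot)=u_0,\end{cases}
\end{equation}
with $b\ne0$. After a rotation and the substitution $u\mapsto|b|^{1/q}u$ we may and do take $b=e_1$. We write $f(u)=u|u|^q$ and $\beta=(\alpha-1)/q$, so the equation is invariant under $u\mapsto r^\beta u(r^\alpha t,rx)$. Let $p(t,x)$ be the kernel of $P_t=e^{t\Da}$ and put $\rho=p(1,\cdot)$.

The datum $u_0$ is a signed Radon measure with $\int\rho\,d|u_0|<\infty$. A \emph{solution} is a Borel function $u$ on $(0,\infty)\times\RR^d$ which is bounded on every strip $[\ve,T]\times\RR^d$, has $\int_0^1\!\int|u|^{1+q}\rho\,dx\,dt<\infty$, and satisfies
\begin{equation}\label{eq:duhamel}
u(t)=P_tu_0+\int_0^t\partial_1P_{t-s}f(u(s))\,ds,\qquad t>0.
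\end{equation}

The study of \eqref{eq:problem} began in \cite{BFW}. For $\beta=d$, the solution starting from a Dirac mass was constructed in \cite{BKW}; see also \cite{EIQ} for its uniqueness. Jakubowski and Serafin \cite{JS1} proved $u\approx P_tu_0$ for nonnegative $u_0\in L^1\cap L^\infty$ and $\beta\le d$. The closest predecessor of the present work is their paper \cite{JS}. There $d\ge2$, $\beta>1$, and $u_0$ is a function such that
\begin{equation}\label{A}
\int_\RR P_t|u_0|(x+re_1)\,dr\le\mu\,t^{(1-\beta)/\alpha},\qquad t>0,\ x\in\RR^d.\tag{\textbf A}
\end{equation}
They construct a solution with $|u|\le Ct^{-\beta/\alpha}$, by a bound that does not depend on $x_1$, and analyse it for $u_0=M|x|^{-\beta}$, $1<\beta<d$. Uniqueness is not addressed.

For the Laplacian, which we do not treat, the Dirac mass is known to admit a solution exactly when $q(d-1)<2$, see \cite{BKY}. Measure data on the line are studied in \cite{BBS}. Recently, large self-similar solutions were constructed in \cite{ZPKC}, under an upper bound on $q$ if $d\ge3$. In dimension one, uniqueness for locally integrable data under a decay assumption was proved in \cite{DIQ}.

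We replace \eqref{A} by two conditions. The first is local:
\begin{equation}\label{W}
\int_0^1\Big(\int_{-1}^1P_t|u_0|(x+re_1)\,dr\Big)^qdt<\infty\qquad\text{for $|u_0|$-almost every }x.\tag{\textbf W}
\end{equation}
The second is uniform. A measure $\eta$ satisfies it if, for some $\mu<\infty$ and $0\le\gamma<1/q$,
\begin{equation}\label{B}
\int_0^1P_t|\eta|(x+re_1)\,dr\le\mu\,t^{-\gamma},\qquad 0<t\le1,\ x\in\RR^d.\tag{\textbf B}
\end{equation}
Clearly \eqref{A} implies \eqref{B}, and \eqref{B} implies \eqref{W}.

A sequence of bounded functions $g_n$ is \emph{tame} if $g_n=\eta_n+\nu_n$, where the $\eta_n$ satisfy \eqref{B} with common $\mu,\gamma$, and $(\nu_n)$ is bounded and tight in $L^1$. A solution is \emph{regular} if, for some $t_n\to0$, the sequence $(u(t_n))$ is tame and $|u(t_n)|\to|u_0|$ vaguely. For example, if $u_0$ is finite, every solution with $\|u(t)\|_1\le|u_0|(\RR^d)$ is regular.

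\begin{theorem}\label{thm:main}
Let $d\ge1$, $\alpha\in(1,2)$ and $q>0$.
\begin{enumerate}
\item If \eqref{eq:problem} has a solution, then \eqref{W} holds.
\item Let $u_0$ be the sum of a finite measure and a measure satisfying \eqref{B}. If \eqref{W} holds, then \eqref{eq:problem} has exactly one regular solution. It is nonnegative if $u_0\ge0$.
\end{enumerate}
\end{theorem}

One may ask whether the assumption in (2) and the word ``regular'' are needed. For nonnegative solutions there is a sharp threshold.

\begin{theorem}\label{thm:dich}
\begin{enumerate}
\item Let $q(d-1)<\alpha$ and $u_0\ge0$. A nonnegative solution of \eqref{eq:problem} exists if and only if $\sup_xu_0(B(x,1))<\infty$. It is then the only nonnegative solution.
\item Let $q(d-1)\ge\alpha$. There is no solution for $u_0=\delta_0$, and there is a nonzero nonnegative solution for $u_0=0$.
\end{enumerate}
\end{theorem}

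Thus in the second range uniqueness does require a restriction on the solution. In that range we do not determine the weakest admissible behaviour of $u_0$ at infinity.

We next identify the data which lead to the decay $t^{-\beta/\alpha}$ found in \cite{JS}. Put
\[
[u_0]=\sup_{t>0}t^{\beta/\alpha}\|P_t|u_0|\|_\infty\approx\sup_{x,\,r>0}r^{\beta-d}|u_0|(B(x,r)).
\]
Condition \eqref{A} implies $[u_0]\lesssim\mu$, and $[u_0]<\infty$ implies \eqref{B} with $\gamma=\beta/\alpha$.

\begin{theorem}\label{thm:crit}
Let $0<\beta\le d$ and $[u_0],[v_0]<\infty$, and let $u,v$ be the corresponding regular solutions.
\begin{enumerate}
\item $\|u(t)\|_\infty\le C_0[u_0]\,t^{-\beta/\alpha}$ for $t>0$, with $C_0=C_0(\alpha,\beta)$.
\item With $C$ depending only on $d,\alpha,\beta$ and a bound for $[u_0]+[v_0]$, we have $|u(t)-v(t)|\le CP_t|u_0-v_0|$, and $u(t)-v(t)\ge C^{-1}P_t(u_0-v_0)$ if $u_0\ge v_0$. In particular,
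\[
C^{-1}P_tu_0(x)\le u(t,x)\le CP_tu_0(x),\qquad t>0,\ x\in\RR^d,\quad\text{if }u_0\ge0.
\]
\item $u$ is the only solution with $\sup_{0<t\le1}[u(t)]<\infty$.
\end{enumerate}
Conversely, if a nonnegative solution is bounded by $Kt^{-\beta/\alpha}$, then its datum satisfies $[u_0]<\infty$, and it is the regular solution.
\end{theorem}

\begin{theorem}\label{thm:sss}
Let $0<\beta<d$, $M>0$ and $u_0=M|x|^{-\beta}$. The regular solution has the form $u(t,x)=t^{-\beta/\alpha}U(t^{-1/\alpha}x)$, where $U\in C^\infty(\RR^d)$ and:
\begin{enumerate}
\item $U(x)\approx(1+|x|)^{-\beta}$, and $|\nabla^{\mathbf k}U(x)|\le C_{\mathbf k}(1+|x|)^{-\beta-|\mathbf k|}$ for every multi-index $\mathbf k$.
\item As $|x|\to\infty$,
\[
U(x)=P_1u_0(x)-(\beta+\alpha-1)M^{1+q}\,\frac{x_1}{|x|}\,|x|^{-\beta-\alpha}+O(|x|^{-\beta-\alpha-1}).
\]
\item Suppose $[v_0]<\infty$ and, outside a ball, $v_0$ is a function with $|x|^\beta v_0(x)\to M$ as $|x|\to\infty$. Then its regular solution satisfies $\sup_x|v(t,x)/u(t,x)-1|\to0$ as $t\to\infty$.
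\end{enumerate}
\end{theorem}

\begin{rem}
For $1<\beta<d$, \cite[Theorem 1.2]{JS} gives the first estimate in (1), together with $U\in C^1$, $|\nabla U|\lesssim(1+|x|)^{-\beta}$ and $|U-P_1u_0|\lesssim(1+|x|)^{-\beta-\alpha+1}$. The last two bounds are improved here by one power of $|x|$, which is optimal.
\end{rem}

Our main tool is a localized form of the conservation of integrals along lines parallel to $b$, which was exploited in \cite{JS}. We combine it with several known ideas. Comparison of primitives in $x_1$, and one-sided estimates of Ole\u{\i}nik type, were used for such equations in \cite{EVZ,IS,EIQ}. Lemma \ref{lem:F}(c) is related to the Wasserstein contraction of \cite{BBL}. Uniqueness for signed measures and odd flux goes back, in the inviscid one-dimensional case, to \cite{LP}. Condition \eqref{W} is a Wolff-type potential condition, analogous to the capacity criterion of \cite{BP} for equations with absorption.

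Section 2 treats the linear equation with drift and bounded solutions of \eqref{eq:problem}. Section 3 contains the a priori bounds and the proofs of Theorems \ref{thm:main} and \ref{thm:dich}. Theorems \ref{thm:crit} and \ref{thm:sss} are proved in Section 4.

\section{Preliminaries}
\subsection{Notation}
We write $x=(x_1,\tilde x)$. The symbols $\tilde p$, $\tilde P_t$, $\tDa$ refer to $\RR^{d-1}$, which is a single point if $d=1$. For a function we put $\tilde g=\int g\,dx_1$, and for a measure $\tilde\nu$ is its projection on $\RR^{d-1}$. Functions of $\tilde x$ are also viewed as functions on $\RR^d$. Let
\[
\tau_rg=g(\cdot+re_1),\qquad I_hg=\frac1h\int_0^h\tau_rg\,dr,\qquad Jg=\int_0^\infty\tau_rg\,dr .
\]
For $g\ge0$ and $h\le L$ we have $I_hg\le(L/h)I_Lg$ and $\|I_Lg\|_\infty\le2\|I_hg\|_\infty$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $d,\alpha,q$ and on objects fixed in the proof, but not on the running variables.

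\subsection{The semigroup and its perturbation by a drift}
We use the following facts, see \cite[Section 2.2]{JS}:
\begin{equation}\label{eq:p}
p(t,x)\approx\frac t{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad|\nabla^{\mathbf k}p(t,x)|\lesssim\frac{p(t,x)}{(t^{1/\alpha}+|x|)^{|\mathbf k|}},\qquad\int_\RR p\,dx_1=\tilde p .
\end{equation}
By scaling, $|\partial_tp|\lesssim p/t$. Moreover $p(t,x)\approx p(s,y)$ if $s\approx t$ and $|x-y|\lesssim t^{1/\alpha}$. For $t\le1$ and compact $K$ we have $P_t\mathbf1_K\lesssim\rho$, and $|\nabla^{\mathbf k}p(t,x-y)|\lesssim t\rho(y)$ if $x\in K$ and $|x-y|\ge\ve$. We also use the standard H\"older estimate
\begin{equation}\label{eq:holder}
\|\partial_1P_tg\|_{C^{r+\varsigma}}\lesssim t^{-(1+\varsigma)/\alpha}\|g\|_{C^r},\qquad t\le1,\ r\ge0,
\end{equation}
where $C^0$ stands for $L^\infty$ and $\varsigma\in(0,\alpha-1)$ is a fixed irrational number. The right-hand side is integrable at $t=0$.

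In the next two lemmas $a$ is a Borel function with $0\le a(t,x)\le A(t)$, and $A$ is bounded.

\begin{lemma}\label{lem:lin}
For bounded $g$, the equation
\begin{equation}\label{eq:lin}
w(t)=P_tg+\int_0^t\partial_1P_{t-s}(aw)(s)\,ds
\end{equation}
has a unique solution $w(t)=\mathcal T_tg$ bounded on bounded time intervals. Let $g\ge0$.
\begin{enumerate}
\item[(a)] $C^{-1}P_tg\le w(t)\le CP_tg$, where $C$ depends only on $d,\alpha$ and a bound for $t^{1-1/\alpha}\sup a$. If $g\in L^1$, then $\widetilde{w(t)}=\tilde P_t\tilde g$.
\item[(b)] Let $\ell\ge\int_0^tA(s)\,ds$. Then
\begin{align}
\int_0^h\tau_rw(t)\,dr+\int_0^tP_{t-s}(aw)(s)\,ds&\le\int_0^{h+\ell}\tau_rP_tg\,dr,&&h\ge0,\label{eq:up}\\
\int_0^h\tau_rw(t)\,dr&\ge\int_\ell^h\tau_rP_tg\,dr,&&h\ge\ell.\label{eq:low}
\end{align}
\item[(c)] If $A(s)\le Ks^{1/\alpha-1}$, then $C$ in (a) can be chosen to depend only on $d,\alpha,K$.
\end{enumerate}
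\end{lemma}
\begin{proof}
(a) We use the perturbation series, as in \cite{BJ}. By \eqref{eq:p}, the $j$-th term of the Neumann series for \eqref{eq:lin} is bounded by $(c\,t^{1-1/\alpha}\sup a)^jP_t|g|$. If the ratio is at most $1/3$, we get existence, uniqueness and $\frac12P_tg\le w(t)\le\frac32P_tg$. For general $t$, divide $[0,t]$ into equal subintervals. The last claim follows by integrating \eqref{eq:lin} in $x_1$.

(b) For $s<t$ put $Z(s)=P_{t-s}w(s)$ and $j(s)=P_{t-s}(aw)(s)$. These functions are smooth in $x$, and $0\le j\le AZ$. By \eqref{eq:lin}, $Z(s)=P_tg+\int_0^s\partial_1j$, and $Z(s)\to w(t)$ uniformly as $s\to t$. Let $l(s)=\ell-\int_0^sA\ge0$. For almost every $s$,
\begin{align*}
\frac d{ds}\int_0^{h+l(s)}\tau_rZ\,dr&=\tau_{h+l(s)}(j-AZ)-j\le-j,\\
\frac d{ds}\int_{l(s)}^h\tau_rZ\,dr&=\tau_hj+\tau_{l(s)}(AZ-j)\ge0 .
\end{align*}
Integration over $(0,t)$ gives (b).

(c) Applying (a) on $[t/2,t]$ gives $w(t)\approx P_{t/2}w(t/2)$. Use (b) at time $t/2$ with $\ell=\alpha Kt^{1/\alpha}$ and $h=2\ell$, and apply $P_{t/2}$ to both inequalities. Since $P_{t/2}\tau_r\phi\approx P_{t/2}\phi$ for $\phi\ge0$ and $0\le r\le3\ell$, we obtain $P_{t/2}w(t/2)\approx P_tg$.
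\end{proof}

\begin{lemma}\label{lem:mp}
Let $G_0\ge0$ satisfy $\int G_0\rho<\infty$, and let $\sigma\ge0$ be bounded. Suppose that
\[
G(t)=P_tG_0+\int_0^tP_{t-s}(aw+\sigma)(s)\,ds,
\]
where $w=\partial_1G$ is bounded. Then $G\ge0$.
\end{lemma}
\begin{proof}
Put
\[
H(t)=P_tG_0+\int_0^tP_{t-s}\sigma(s)\,ds,\qquad H^\sharp(t)=t^{-1/\alpha}P_tG_0+\int_0^t(t-s)^{-1/\alpha}P_{t-s}\sigma(s)\,ds.
\]
Then $|\partial_1H|\lesssim H^\sharp$. By the semigroup property,
\[
\int_0^t(t-s)^{-\frac1\alpha}P_{t-s}H^\sharp(s)\,ds\lesssim t^{1-\frac1\alpha}H^\sharp(t),\qquad\int_0^tP_{t-s}H^\sharp(s)\,ds\lesssim t^{1-\frac1\alpha}H(t).
\]
The function $w$ solves \eqref{eq:lin} with $\partial_1H$ in place of $P_tg$. If $t^{1-1/\alpha}\sup a$ is small, the Neumann series and the first inequality give $|w|\lesssim H^\sharp$. The second then gives $G\ge H/2\ge0$. Now iterate in time.
\end{proof}

\subsection{Bounded solutions}
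For bounded $g$, the contraction principle gives a unique local bounded solution $S_tg$ of \eqref{eq:duhamel}. The difference of two bounded solutions $u,v$ solves \eqref{eq:lin} with
\[
a=\frac{f(u)-f(v)}{u-v}\in\big[0,(1+q)(|u|\vee|v|)^q\big],
\]
and constants are solutions. By Lemma \ref{lem:lin}(a), $S_t$ is therefore order preserving, defined for all $t$, and satisfies $|S_tg|\le S_t|g|\le\|g\|_\infty$. Moreover,
\begin{equation}\label{eq:cons}
\int_\RR\big(S_t(g+g')-S_tg\big)\,dx_1=\tilde P_t\tilde g',\qquad0\le g'\in L^1\cap L^\infty .
\end{equation}
If $g$ does not depend on $x_1$, then $S_tg=P_tg$. By Fubini's theorem, any solution of \eqref{eq:problem} satisfies $u(t)=S_{t-s}u(s)$ for $0<s<t$, and $u(t)\to u_0$ in distributions as $t\to0$.

We put
\[
F_tg=\int_0^tP_{t-s}f(S_sg)\,ds,\qquad\text{so that}\qquad S_tg=P_tg+\partial_1F_tg.
\]
The map $F_t$ is order preserving, and $\int\rho\,F_tg\approx\int_0^t\!\int\rho\,f(S_sg)$ for $g\ge0$ and $t\le1$.

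\begin{lemma}\label{lem:F}
Let $g,g'$ be bounded and $h>0$.
\begin{enumerate}
\item[(a)] If $g'\in L^1$, then $|F_t(g+g')-F_tg|\le P_tJ|g'|$.
\item[(b)] If $g\ge0$, then $\|I_hS_tg\|_\infty\le\|I_hg\|_\infty$.
\item[(c)] If $g\ge0$, then $F_tg\le F_tI_hg+hP_tI_hg$. Also $S_tI_hg-S_tg=\partial_1G$ for some $G$ with $0\le G\le hI_hS_tg$.
\item[(d)] If $g,g'\ge0$, then $F_t(g+g')\le\frac12F_t(2g)+\frac12F_t(2g')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $g_1-g_2=\partial_1G_0$, with $G_0\ge0$ and $\int G_0\rho<\infty$. Lemma \ref{lem:mp} gives
\begin{equation}\label{eq:HJ}
G:=P_tG_0+F_tg_1-F_tg_2\ge0,\qquad\text{where }\partial_1G=S_tg_1-S_tg_2 .
\end{equation}
For (a), take $G_0=J|g'|$ and $(g_1,g_2)=(g,g+|g'|)$ or $(g-|g'|,g)$, and use the monotonicity of $F_t$.

For (b), take $G_0=h(\|I_hg\|_\infty-I_hg)$ and $(g_1,g_2)=(g,\tau_hg)$. Then $G=h(\|I_hg\|_\infty-I_hS_tg)$.

For (c), take first $G_0=\int_0^h(1-r/h)\tau_rg\,dr\le hI_hg$ with the pair $(I_hg,g)$. Then take $G_0=\int_0^h(r/h)\tau_rg\,dr$ with the pair $(\tau_hg,I_hg)$. The two resulting nonnegative functions $G$ add up to $hI_hS_tg$.

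For (d), apply Lemma \ref{lem:mp} to the difference of the two sides, with $G_0=0$ and
\[
\sigma=\tfrac12f(S_t(2g))+\tfrac12f(S_t(2g'))-f\big(\tfrac12S_t(2g)+\tfrac12S_t(2g')\big).
\]
Here $\sigma\ge0$ because $f$ is convex on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $0\le s_n\to0$ and $u^n(t)=S_{t-s_n}g_n$, with $g_n$ bounded. Assume that for each $t>0$ we have $\limsup_n\|u^n(t)\|_\infty<\infty$ and $P_{t-s_n}g_n\to P_tu_0$ pointwise. Assume also that
\[
\lim_{t\to0}\limsup_{n\to\infty}\int\rho\,F_{t-s_n}|g_n|=0 .
\]
Then, along a subsequence, $u^n$ converges locally uniformly to a solution $u$ of \eqref{eq:problem}, and $F_{t-s_n}g_n\to\int_0^tP_{t-s}f(u(s))\,ds$ pointwise.
\end{lemma}
\begin{proof}
By \eqref{eq:holder} and Duhamel's formula, the $u^n$ are equicontinuous in $x$, and hence in $t$, for $t\ge\ve$. Take a convergent subsequence. Fix $t,x$. For $s\le t/2$, both $p(t-s,x-z)$ and $|\partial_1p(t-s,x-z)|$ are at most $C\rho(z)$. So the times $s<\ve$ contribute uniformly little to the integrals in question. For $s\ge\ve$ we use dominated convergence.
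\end{proof}

\section{General results}
\subsection{A priori bounds}
\begin{lemma}\label{lem:smooth}
For bounded $g\ge0$ and $t,h>0$,
\[
\|S_tg\|_\infty\le2\|I_hg\|_\infty+2\Big(\frac h{qt}\Big)^{1/q}.
\]
\end{lemma}
\begin{proof}
Let $k=(h/qt)^{1/q}$ and $v(s)=S_s(g+k)\ge k$. Since $f$ is smooth on the range of $v$, iterating \eqref{eq:holder} shows that $v$ is a classical solution with bounded derivatives for $s\ge\delta>0$. Put
\[
\mathcal L=\partial_s-\Da-f'(v)\partial_1,\qquad Z=(s-\delta)\partial_1v+\frac th\,v .
\]
Then $\mathcal LZ=\partial_1v\,\big(1+(s-\delta)f''(v)\partial_1v\big)$. Wherever $Z<0$, we have $\partial_1v<0$ and
\[
(s-\delta)f''(v)\partial_1v<-\frac th\,q(1+q)v^q<-1,
\]
so $\mathcal LZ>0$ there. Also $Z(\delta)>0$. The function $\langle x\rangle=(1+|x|^2)^{1/2}$ has bounded gradient and, since $\alpha>1$, bounded fractional Laplacian. Hence for large $C$ and every $\ve>0$, the function $Z+\ve(Cs+\langle x\rangle)$ has no negative minimum on $[\delta,t]\times\RR^d$. Thus $Z\ge0$.

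Letting $\delta\to0$ we get $\partial_1\log v(t)\ge-1/h$. Therefore $(1-e^{-1})v(t)\le I_hv(t)\le k+\|I_hg\|_\infty$ by Lemma \ref{lem:F}(b). Finally, $S_tg\le v(t)$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $0\le\gamma<1/q$ and $\theta=(1-q\gamma)/(1+q)$. There is $C_*=C_*(q,\gamma)$ with the following property. If $g\ge0$ is bounded, $\|I_LP_tg\|_\infty\le\mu t^{-\gamma}$ for $t\le1$, and $L\ge C_*\mu^q$, then
\begin{equation}\label{eq:apriori}
\|S_tg\|_\infty^q\le\theta Lt^{\theta-1},\qquad\text{and hence}\qquad\int_0^t\|S_sg\|_\infty^q\,ds\le Lt^\theta,\qquad t\le1 .
\end{equation}
\end{lemma}
\begin{proof}
The bound holds for small $t$ because $g$ is bounded. Suppose it holds up to a time $t\le1/2$. Apply \eqref{eq:up} to $w(s)=S_sg$ and $a=w^q$, with $\ell=L$ and $h=\delta Lt^\theta$, where $\delta\le1$. This gives $\|I_hS_tg\|_\infty\le2L\mu t^{-\gamma}/h$. Since $\gamma+\theta=(1-\theta)/q$, Lemma \ref{lem:smooth} yields
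\[
\|S_{2t}g\|_\infty\le\big(4\mu/\delta+2(\delta L/q)^{1/q}\big)\,t^{(\theta-1)/q}.
\]
Choose $\delta$ small and then $C_*$ large, so that the bracket is at most $(\theta L/2)^{1/q}$. Then the bound holds at time $2t$, and the lemma follows by induction.
\end{proof}

In particular, if $g\ge0$ is bounded and satisfies \eqref{B}, then \eqref{eq:apriori} holds with $L=1\vee C_*(2\mu)^q$. By \eqref{eq:up},
\begin{equation}\label{eq:Bprop}
F_tg\le\int_0^{Lt^\theta}\tau_rP_tg\,dr,\qquad I_1P_sS_tg\le2(1+L)\mu s^{-\gamma},\qquad s,t\le1 .
\end{equation}

If $|g|\le|\eta|+|\nu|$, we can write $g=\eta'+\nu'$, where $\eta',\nu'$ have the sign of $g$, $|\eta'|\le|\eta|$ and $|\nu'|\le|\nu|$. We always take decompositions of this kind. It follows that a sequence dominated by a tame one is tame. Sums and $I_h$ also preserve tameness. For a tame sequence, \eqref{eq:cons} gives
\[
I_1S_t|g_n|\le\|S_t|\eta_n|\|_\infty+\|\tilde P_t\widetilde{|\nu_n|}\|_\infty.
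\]
So Lemmas \ref{lem:smooth} and \ref{lem:apriori} imply
\begin{equation}\label{eq:tamebound}
\sup_n\|S_tg_n\|_\infty<\infty,\qquad t>0 .
\end{equation}

\subsection{Stability}
\begin{lemma}\label{lem:stab}
Let $(g_n)$ and $(g_n')$ be tame, let $s_n\in(0,1]$ and $s_n\to t>0$.
\begin{enumerate}
\item[(a)] If $g_n-g_n'\to0$ in $\Lloc$, then $S_{s_n}g_n-S_{s_n}g_n'\to0$ in $\Lloc$.
\item[(b)] If $g_n,g_n'\ge0$ and $I_h(g_n-g_n')\to0$ in $\Lloc$ for every $h>0$, then $S_{s_n}g_n-S_{s_n}g_n'\to0$ in distributions.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Passing to the minimum and the maximum, we may assume $g_n'=g_n+\phi_n$ with $\phi_n\ge0$. The sequence $(\phi_n)$ is tame. Its tight part tends to $0$ in $L^1$ and can be dropped by \eqref{eq:cons}. So we may assume that the $\phi_n$ satisfy \eqref{B} uniformly. Their integrals over unit balls are then uniformly bounded, and hence $\int\phi_n\rho\to0$.

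Let $w_n=S_{s_n}g'_n-S_{s_n}g_n\ge0$ and $D_n=F_{s_n}g_n'-F_{s_n}g_n\ge0$, so $w_n=P_{s_n}\phi_n+\partial_1D_n$. For a cube $\tilde Q\subset\RR^{d-1}$ and $R>0$,
\[
\int_{(-R,R)\times\tilde Q}w_n\le o(1)+\int_{\tilde Q}D_n(R,\tilde x)\,d\tilde x .
\]
Write $g_n=\eta_n+\nu_n$. By Lemma \ref{lem:F}(a) and \eqref{eq:up},
\[
D_n\le F_{s_n}(\eta_n+\phi_n)-F_{s_n}\eta_n+2P_{s_n}J|\nu_n|\le\int_0^\ell\tau_rP_{s_n}\phi_n\,dr+2P_{s_n}J|\nu_n| .
\]
Here $\ell$ does not depend on $n$, by Lemma \ref{lem:apriori} applied to $|\eta_n|+\phi_n$. Hence
\[
\limsup_n\int_{(-R,R)\times\tilde Q}w_n\le2\sup_n\int_{\{x_1>R\}}P_{s_n}|\nu_n|.
\]
By tightness, the right-hand side tends to $0$ as $R\to\infty$. Since $w_n\ge0$, this proves (a).

(b) Apply (a) to $I_hg_n$ and $I_hg_n'$. By Lemma \ref{lem:F}(c) and \eqref{eq:tamebound}, $S_{s_n}I_hg_n-S_{s_n}g_n$ is the $x_1$-derivative of a function bounded by $Ch$. The same holds for $g_n'$. Let $h\to0$.
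\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\omega(t,x)$ denote the inner integral in \eqref{W}.

\medskip\noindent\emph{Step 1: necessity.} For $d=1$, \eqref{W} always holds, so let $d\ge2$. Let $u$ be a solution. Fix $R>2$, put $Q_R=(-R,R)^d$, let $\lambda$ be the projection of $\mathbf1_{Q_R}|u_0|$, and put $m(t)=\tilde P_t\lambda$. Then $\omega(t,x)\le m(t,\tilde x)+C$ for $x\in Q_{R-2}$ and $t\le1$. So it suffices to show that $u_0$ vanishes on $(-R+2,R-2)\times\mathcal N$, where
\[
\mathcal N=\Big\{\tilde x\in(-R+2,R-2)^{d-1}:\int_0^1m(t,\tilde x)^q\,dt=\infty\Big\}.
\]

We use the Besicovitch differentiation theorem \cite[Chapter 2]{Mat}: for Radon measures $\sigma,\lambda$, the ratio $\sigma(B(\tilde x,r))/\lambda(B(\tilde x,r))$ tends, $\lambda$-a.e., to the finite density $d\sigma/d\lambda$ of the absolutely continuous part of $\sigma$. The kernel $\tilde p$ is radially decreasing, and mass at a fixed distance from $\tilde x$ contributes only $O(t)$. Hence $\mathcal N$ is Lebesgue-null and, for each finite signed measure $\sigma$,
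\begin{equation}\label{eq:fatou}
\liminf_{t\to0}m(t)>0,\qquad\lim_{t\to0}\frac{\tilde P_t\sigma}{m(t)}=\frac{d\sigma}{d\lambda}\qquad\lambda\text{-a.e.}
\end{equation}

Fix $\phi\in C^1_c(-R+2,R-2)$, and let $\psi\lambda$ be the projection of $\phi(y_1)\mathbf1_{Q_R}u_0$. By \eqref{eq:duhamel},
\[
\int\phi\,P_tu(t)\,dx_1=\int\phi\,P_{2t}u_0\,dx_1-\int\phi'\int_0^tP_{2t-s}f(u(s))\,ds\,dx_1 .
\]
On $\mathcal N$ the last term is $O(\tilde P_t\tilde\sigma+t)$, where $\sigma=\mathbf1_{Q_R}\int_0^1|u|^{1+q}ds\in L^1$. Since $\tilde\sigma$ does not charge $\mathcal N$, this is $o(m(t))$ at $\lambda$-a.e.\ point of $\mathcal N$. In the first term on the right we replace $\phi(x_1)$ by $\phi(y_1)$. Splitting according to whether $|x_1-y_1|\le\ve$, we see that this term differs from $\tilde P_{2t}(\psi\lambda)$ by at most $C\ve\,m(2t)+C_\ve t$. Thus
\[
\frac1{m(2t)}\int\phi\,P_tu(t)\,dx_1\to\psi\qquad\lambda\text{-a.e.\ on }\mathcal N .
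\]

Suppose that $\psi\ne0$ on a subset of $\mathcal N$ of positive $\lambda$-measure. Then there are $E\subset\mathcal N$ with $\lambda(E)>0$ and $t_0\in(0,1)$ such that $m(t)\lesssim\int|\phi|P_t|u(t)|\,dx_1$ on $E$ for $t<t_0$. Raise this to the power $1+q$, use Jensen's inequality, divide by $m(t)$ and integrate over $E$. We get
\[
\int_Em(t)^q\,d\lambda\lesssim\int|u(t)|^{1+q}P_t\pi_t\,dx,\qquad\pi_t=|\phi(x_1)|\,dx_1\otimes\frac{\mathbf1_E\lambda}{m(t)} .
\]
On a ball $\tilde B$ of radius $t^{1/\alpha}$ we have $m(t)\gtrsim t^{-(d-1)/\alpha}\lambda(\tilde B)$. So $\pi_t$ gives mass $O(t^{d/\alpha})$ to each ball of radius $t^{1/\alpha}$. As it is carried by $Q_R$, we obtain $P_t\pi_t\lesssim\rho$. Integration in $t$ now gives $\int_E\int_0^{t_0}m^q\,dt\,d\lambda<\infty$, which contradicts $E\subset\mathcal N$.

Hence $\int\phi(y_1)\mathbf1_E(\tilde y)\,du_0=0$ for all $\phi$ as above and all Borel sets $E\subset\mathcal N$. This proves (1).

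\medskip\noindent\emph{Step 2: approximation by measures of finite energy.} Under the assumptions of (2), write $|u_0|=\eta+\nu$, where $\eta\ge0$ satisfies \eqref{B} and $\nu\ge0$ is finite. We claim that for each $\delta>0$ we can split $\nu=\nu'+\nu''$ into nonnegative parts with
\begin{equation}\label{eq:energy}
\nu''(\RR^d)<\delta,\qquad\int_0^1\|\tilde P_s\tilde\nu'\|_{1+q}^{1+q}\,ds<\infty .
\end{equation}
By \eqref{W}, it is enough to check the energy bound when $\nu'$ is the restriction of $\nu$ to $Q\cap\{x:\int_0^1\omega^q\,dt\le k\}$, with $Q$ a cube of side $1/2$. By \eqref{eq:p}, $\tilde P_t\tilde\nu'(\tilde x)\lesssim\omega(t,x)$ for $x\in Q$ and $t\le1$. Thus $\int_0^1\!\int(\tilde P_t\tilde\nu')^q\,d\tilde\nu'\,dt<\infty$.

Let $\lambda_t$ be the function which equals the mean density of $\tilde\nu'$ on each cell of a grid of mesh $t^{1/\alpha}$. Then $\tilde P_t\tilde\nu'\approx\tilde P_t\lambda_t$ and $\lambda_t\lesssim\tilde P_t\tilde\nu'$. Hence
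\[
\|\tilde P_t\tilde\nu'\|_{1+q}^{1+q}\lesssim\int\lambda_t^{1+q}\,d\tilde x=\int\lambda_t^q\,d\tilde\nu'\lesssim\int(\tilde P_t\tilde\nu')^q\,d\tilde\nu',
\]
and the claim follows.

\medskip\noindent\emph{Step 3: existence.} In this step a subscript $n$ on a measure denotes its image under $P_{1/n}$. By Lemma \ref{lem:F}(a),(c),(d), for $h>0$,
\[
F_t(\eta_n+\nu_n)\le\tfrac12F_t(2\eta_n)+\tfrac12F_t(2I_h\nu_n')+hP_tI_h\nu_n'+\tilde P_t\tilde\nu_n'' .
\]
The function $2I_h\nu'_n$ is at most $2\tilde\nu_n'/h$, which does not depend on $x_1$. So $S_s(2I_h\nu_n')\le2\tilde P_s\tilde\nu_n'/h$. Using \eqref{eq:Bprop} for the first term, we get for $t\le1$
\[
\sup_n\int\rho\,F_t(\eta_n+\nu_n)\lesssim t^\theta+h^{-1-q}\int_0^t\|\tilde P_s\tilde\nu'\|_{1+q}^{1+q}\,ds+h+\delta .
\]
Letting $t\to0$ and then $h,\delta\to0$, we see that the left-hand side tends to $0$ with $t$.

Together with \eqref{eq:tamebound}, this lets us apply Lemma \ref{lem:comp} to $P_{1/n}\sigma$ for every measure $\sigma$ with $|\sigma|\le|u_0|$. Along a common subsequence we obtain solutions $u$, $W_\pm$, $\overline u$, $\overline v$ with the data $u_0$, $u_0^\pm$, $|u_0|$, $\eta$, respectively. They satisfy $u^\pm\le W_\pm\le\overline u$, and $u\ge0$ if $u_0\ge0$.

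Let $t_n\to0$ be any sequence. By \eqref{eq:Bprop}, the functions $\overline v(t_n)$ satisfy \eqref{B} uniformly. The differences $\overline u(t_n)-\overline v(t_n)$ are nonnegative, have mass at most $\nu(\RR^d)$ by \eqref{eq:cons}, and tend vaguely to $\nu$. They are therefore tight. So $(u(t_n))$ and $(W_\pm(t_n))$ are tame. Vague limit points $\sigma_\pm$ of $u^\pm(t_n)$ satisfy $\sigma_\pm\le u_0^\pm$ and $\sigma_+-\sigma_-=u_0$, whence $\sigma_\pm=u_0^\pm$. Thus $u$ is regular, along every sequence.

\medskip\noindent\emph{Step 4: uniqueness.} Let $v$ be a solution which is regular along $(t_n)$. Then $v^\pm(t_n)\to u_0^\pm$ vaguely. We have $v(t)-P_tu_0=\partial_1\Phi(t)$, where $\Phi(t)=\int_0^tP_{t-s}f(v(s))\,ds\to0$ in $\Lloc$. Therefore
\[
I_h\big(\phi\,(v(t)-P_tu_0)\big)\to0\quad\text{in }L^1,\qquad\phi\in C_c^1(\RR^d),\ h>0 .
\]
Given a closed ball $B$ and $\delta>0$, choose $0\le\phi\le1$ with $\int_B(1-\phi)\,du_0^++\int_B\phi\,du_0^-<\delta$. Since $|v^+-\phi v|\le(1-\phi)v^++\phi v^-$, we have $\limsup_n\|v^+(t_n)-\phi v(t_n)\|_{L^1(B)}\le\delta$. The same bound holds for $P_{t_n}u_0^+-\phi P_{t_n}u_0$. It follows that $I_h(v^+(t_n)-P_{t_n}u_0^+)\to0$ in $\Lloc$.

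The same is true with $W_+$ in place of $v^+$. So Lemma \ref{lem:stab}(b) gives $S_{t-t_n}v^+(t_n)\to W_+(t)$ in distributions for $t\le1$. As $v(t)\le S_{t-t_n}v^+(t_n)$, we get $v^+\le W_+$. Symmetrically, $v^-\le W_-$.

The nonnegative functions $W_\pm(t_n)-v^\pm(t_n)$ tend to $0$ vaguely, hence in $\Lloc$. The same holds for $u$, so $u(t_n)-v(t_n)\to0$ in $\Lloc$. By Lemma \ref{lem:stab}(a), $u(t)=v(t)$ for $t\le1$, and hence for all $t$. \qed

\subsection{Proof of Theorem \ref{thm:dich}}
\begin{proof}[Proof of (1)]
Let $\gamma=(d-1)/\alpha<1/q$. By \eqref{eq:p}, $I_1p(t,\cdot)\lesssim t^{-\gamma}\rho$ for $t\le1$. So every uniformly locally finite measure satisfies \eqref{B}, and Theorem \ref{thm:main} provides a solution.

Conversely, let $u\ge0$ be any solution. Put $K=\|u(1)\|_\infty$, $g=u(s)$ with $0<s\le1$, and $\mu_L=\|I_LP_1g\|_\infty$. Summing translates of the kernel bound, we get $\|I_LP_tg\|_\infty\le c\,\mu_Lt^{-\gamma}$ for all integers $L\ge1$, with $c=c(d,\alpha)$. Let $L$ be the least of the numbers $1,2,4,\dots$ for which $L\ge C_*(c\mu_L)^q$. It exists because $g$ is bounded.

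By Lemma \ref{lem:apriori}, we may use \eqref{eq:low} with $t=1$, $\ell=L$ and $h=2L$. This gives $\mu_L\le2\|S_1g\|_\infty\le2K$. If $L>1$, minimality gives
\[
L/2<C_*(c\mu_{L/2})^q\le C_*(4cK)^q.
\]
So $\mu_1\le L\mu_L$ is bounded independently of $s$. Hence the functions $u(s)$ satisfy \eqref{B} uniformly, $u_0$ is uniformly locally finite, and $u$ is regular. Uniqueness follows from Theorem \ref{thm:main}.
\end{proof}

Now let $q(d-1)\ge\alpha$. For $u_0=\delta_0$ we have $\omega(t,0)\approx t^{-(d-1)/\alpha}$, so \eqref{W} fails and there is no solution. The solution with $u_0=0$ will be a front arriving from $x_1=+\infty$. We first construct its transversal profile.

Put $D=d-1-\alpha/q\in[0,d-1)$. If $D=0$, let $\lambda=\delta_0$ on $\RR^{d-1}$. If $D>0$, define $r\in(0,1/2)$ by $2^{d-1}r^D=1$, and let $\lambda$ be the natural probability measure on the product of $d-1$ Cantor sets with ratio $r$. Its cells of generation $j$ have side $r^j$ and are separated by distances $\gtrsim r^j$. The restrictions of $\lambda$ to these cells are translates of each other. In both cases $\lambda(B(y,\delta))\approx\delta^D$ for $y\in\operatorname{supp}\lambda$ and $\delta\le1$. Put
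\[
m(t)=\tilde P_t\lambda,\qquad A_t=\tilde P_t(m(t)^q),\qquad\kappa(t)=\int m(t)^{1+q}\,d\tilde x=\int A_t\,d\lambda .
\]
For $t\le1$ we have $m(t)\lesssim t^{-1/q}$, with the reverse bound within distance $t^{1/\alpha}$ of $\operatorname{supp}\lambda$. Hence $m(t)^q\lesssim\kappa(t)\approx1/t$.

\begin{lemma}\label{lem:psi}
There is a classical solution $\Psi$ of $(\partial_t-\tDa)\Psi=m^{1+q}-\kappa m$ on $(0,1]\times\RR^{d-1}$ with $|\Psi|\lesssim m$.
\end{lemma}
\begin{proof}
We show that for $0<s<t\le1$,
\begin{equation}\label{eq:mix}
\big|\tilde P_{t-s}(m(s)^{1+q})-\kappa(s)m(t)\big|\lesssim s^{-1}(s/t)^{1/(2\alpha)}m(t).
\end{equation}
Then $\Psi(t)=\int_0^t\tilde P_{t-s}\big(m(s)^{1+q}-\kappa(s)m(s)\big)ds$ is as required. For $s>t/2$, each term in \eqref{eq:mix} is $O(m(t)/s)$. So let $s\le t/2$, and let $x,y,z$ denote points of $\RR^{d-1}$. We have
\[
\tilde P_{t-s}(m(s)^{1+q})(x)=\iint\tilde p(s,z-y)\,m(s,z)^q\,\tilde p(t-s,x-z)\,dz\,\lambda(dy).
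\]
The difference $\tilde p(t,x-y)-\tilde p(t-s,x-z)$ has mean zero with respect to $\tilde p(s,z-y)\,dz$. By the bounds on the derivatives of $\log\tilde p$, its positive part is $\lesssim(s/t+|z-y|t^{-1/\alpha})\,\tilde p(t,x-y)$. So the mean of its absolute value is $\lesssim(s/t)^{1/\alpha}\tilde p(t,x-y)$. Up to an admissible error, the double integral therefore equals
\begin{equation}\label{eq:mix2}
\int\tilde p(t,x-y)A_s(y)\,\lambda(dy).
\end{equation}
If $D=0$, this is exactly $\kappa(s)m(t,x)$.

If $D>0$, take the cells $Q$ of a generation with side $\delta\approx(st)^{1/(2\alpha)}$, and put $m_Q=\tilde P_s(\mathbf1_Q\lambda)$. Within distance $c\delta$ of $Q$, for a small constant $c$,
\[
0\le m(s)-m_Q\lesssim s\delta^{D-(d-1)-\alpha}=s^{-1/q}(s\delta^{-\alpha})^{1+1/q},
\]
and so $m(s)^q-m_Q^q\lesssim\delta^{-\alpha}$ there. For $y\in Q$, the remaining region has $\tilde p(s,\cdot-y)$-measure $O(s\delta^{-\alpha})$. Thus $A_s=\tilde P_s(m_Q^q)+O(\delta^{-\alpha})$ on $Q$.

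The $\lambda$-mean of $\tilde P_s(m_Q^q)$ over $Q$ is the same for all cells. Hence the mean of $A_s$ over each cell is $\kappa(s)+O(\delta^{-\alpha})$. On each cell, $\tilde p(t,x-\cdot)$ is constant up to a factor $1+O(\delta t^{-1/\alpha})$. So \eqref{eq:mix2} equals
\[
\big(\kappa(s)+O(\delta^{-\alpha}+s^{-1}\delta t^{-1/\alpha})\big)\,m(t,x),
\]
which gives \eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}(2)]
It remains to construct the solution with $u_0=0$. For $t\le1$ let $X(t)=\int_t^1\kappa(s)\,ds$, so $X(t)\to\infty$ as $t\to0$. For a small $\ve>0$ put
\[
\xi=x_1-X(t),\qquad H=\ve^{-1}\log(1+e^{\ve\xi}),\qquad\zeta=\partial_\xi H\in(0,1),
\]
and define
\[
V_0=\xi m+\Psi,\qquad V=Hm+\zeta^{1+q}\Psi .
\]
We have $\partial_\xi\zeta=\ve\zeta(1-\zeta)$, $H\ge\zeta/\ve$ and $H-\xi\ge(1-\zeta)/\ve$. Consequently $\partial_1V=\zeta m(1+E)$ with $|E|\le C\ve(1-\zeta)$. For small $\ve$ we get
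\[
0\le V\le2Hm,\qquad V_0\le V,\qquad0\le\partial_1V\le m,\qquad|\partial_1^2V|\lesssim m .
\]
Since $V_0$ is affine in $x_1$, Lemma \ref{lem:psi} gives $(\partial_t-\Da)V_0=m^{1+q}=f(\partial_1V_0)$. Using $m^q\lesssim\kappa$, we also find
\begin{align*}
(\partial_t-\tDa)V-f(\partial_1V)&=\kappa m(\zeta-\zeta^{1+q})+\kappa m\zeta E-(\zeta m)^{1+q}\big((1+E)^{1+q}-1\big)\\
&\ge\kappa m\,\zeta(1-\zeta)\,(q\wedge1-C\ve)\ge0
\end{align*}
for small $\ve$. The remaining part of the operator is
\[
(\Da-\tDa)V=c\int\frac{V(x_1+y_1,\tilde x+\tilde y)+V(x_1-y_1,\tilde x+\tilde y)-2V(x_1,\tilde x+\tilde y)}{|y|^{d+\alpha}}\,dy .
\]
Its absolute value is at most $k*m$, where $k(\tilde y)=C\int(y_1^2\wedge|y_1|)|y|^{-d-\alpha}dy_1$ belongs to $L^1(\RR^{d-1})$. Hence $\overline V=V+t\,k*m$ satisfies $(\partial_t-\Da)\overline V\ge f(\partial_1\overline V)$. Moreover,
\begin{equation}\label{eq:Vsmall}
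\int\overline V(t)\rho\lesssim\int_\RR H\,(1+|x_1|)^{-d-\alpha}\,dx_1+t\to0\qquad\text{as }t\to0 .
\end{equation}

For $s\in(0,1)$ put $g_s=\partial_1V(s)$. By comparison, $0\le S_{t-s}g_s\le m(t)$. The functions $V_0$ and $\overline V$ grow at most linearly, so they satisfy Duhamel's formula on $[s,1]$. Two applications of Lemma \ref{lem:mp} give
\[
V_0(t)\le P_{t-s}V(s)+F_{t-s}g_s\le\overline V(t),\qquad s<t\le1 .
\]
By \eqref{eq:Vsmall}, both $P_{t-s}V(s)$ and $P_{t-s}g_s$ tend to $0$ as $s\to0$, and Lemma \ref{lem:comp} applies with $u_0=0$. The resulting solution $u\ge0$ satisfies $\int_0^1P_{1-s}f(u(s))\,ds\ge V_0(1)$. The right-hand side is positive for large $x_1$, so $u\not\equiv0$.
\end{proof}

\begin{rem}
For $q(d-1)\ge\alpha$, the value $\gamma=1/q$ cannot be allowed in \eqref{B}. The measure $\delta_0\otimes\lambda$ satisfies the inequality with this exponent, but violates \eqref{W}. The solution just constructed satisfies it uniformly in $t$, since $u(t)\le m(t)$.
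\end{rem}

\section{Scale-invariant data and the self-similar solution}
\subsection{Proof of Theorem \ref{thm:crit}}
(1) Let $g\ge0$ be bounded, with $0<[g]<\infty$. Lemma \ref{lem:apriori}, with $\gamma=\beta/\alpha$ and $L=C_*[g]^q$, gives $\|S_1g\|_\infty\le C_0[g]$. The scaling of the equation preserves $[g]$, so
\begin{equation}\label{eq:decay}
\|S_tg\|_\infty\le C_0[g]\,t^{-\beta/\alpha},\qquad t>0 .
\end{equation}
By Steps 3 and 4 above, $u(t)=\lim_nS_tP_{1/n}u_0$. Since $[P_{1/n}|u_0|]\le[u_0]$, (1) follows.

(2) The difference $S_tP_{1/n}u_0-S_tP_{1/n}v_0$ solves \eqref{eq:lin} with a bounded drift. By \eqref{eq:decay} and $q\beta=\alpha-1$, this drift is at most $Kt^{1/\alpha-1}$, where $K=(1+q)C_0^q([u_0]\vee[v_0])^q$. Apply Lemma \ref{lem:lin}(c) to $P_{1/n}(u_0-v_0)^\pm$ and let $n\to\infty$.

(3) By (2), $\sup_t[u(t)]<\infty$. Let $z$ be any solution with datum $u_0$ and $\sup_{t\le1}[z(t)]<\infty$. By \eqref{eq:decay}, $|z(t)|^q\lesssim t^{1/\alpha-1}$. Choose $t_n\to0$ such that $z^\pm(t_n)\to\sigma_\pm$ vaguely; then $\sigma_+-\sigma_-=u_0$. The sequence $(z(t_n))$ is tame, so $z$ is regular provided that $\sigma_+\wedge\sigma_-=0$.

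Let $w^n_\pm$ solve \eqref{eq:lin} with $a=|z|^q$, starting from $z^\pm(t_n)$ at time $t_n$. Then $z=w_+^n-w_-^n$, so
\[
|z|=w^n_++w^n_--2(w_+^n\wedge w_-^n).
\]
By Lemma \ref{lem:lin}(c), $w_\pm^n(t)\approx P_{t-t_n}z^\pm(t_n)$. Inserting this in \eqref{eq:lin}, we get for $0\le\phi\in C_c^1$ and $t\le1$
\[
\int\phi\,\big(w_\pm^n(t)-P_{t-t_n}z^\pm(t_n)\big)=O(t^{1/\alpha}).
\]
As $n\to\infty$, $P_{t-t_n}z^\pm(t_n)\to P_t\sigma_\pm$ locally uniformly. So for some $c>0$,
\[
\int\phi\,|z(t)|\le\int\phi\,P_t\big(\sigma_++\sigma_--2c\,\sigma_+\wedge\sigma_-\big)+O(t^{1/\alpha}).
\]
Along $t=t_k\to0$ the left-hand side tends to $\int\phi\,d(\sigma_++\sigma_-)$. Hence $\sigma_+\wedge\sigma_-=0$, and $z=u$.

Finally, let $0\le u\le Kt^{-\beta/\alpha}$ be a solution. By Lemma \ref{lem:lin}(c), $P_tu(s)\lesssim u(s+t)\le Kt^{-\beta/\alpha}$, uniformly in $s$. So $\sup_s[u(s)]<\infty$. By lower semicontinuity $[u_0]<\infty$, and (3) applies. \qed

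\subsection{Proof of Theorem \ref{thm:sss}}
For $0<\beta<d$ we have $P_tu_0\approx(t^{1/\alpha}+|x|)^{-\beta}$, see \cite[Lemma 2.3]{JS}. In particular $[u_0]<\infty$. The rescaled solutions $r^\beta u(r^\alpha t,rx)$ have the same datum and lie in the class of Theorem \ref{thm:crit}(3), so they equal $u$. Thus $u$ is self-similar, and Theorem \ref{thm:crit}(2) gives $u\approx(t^{1/\alpha}+|x|)^{-\beta}$.

\medskip\noindent\emph{Derivatives.} Let $K\subset\RR^d\setminus\{0\}$ be compact, and let $\chi\in C_c^\infty(\RR^d\setminus\{0\})$ equal $1$ near $K$. For $t\le1$ write
\begin{equation}\label{eq:split}
u(t)=P_tu_0+\int_0^t\partial_1P_{t-s}\big(\chi f(u(s))\big)ds+R(t),
\end{equation}
where $R$ is the contribution of $(1-\chi)f(u)$. Since $\int f(u(s))\rho\lesssim s^{1/\alpha-1}$, \eqref{eq:p} shows that $\nabla^{\mathbf k}R=O(t^{1+1/\alpha})$ near $K$, for every $\mathbf k$. Splitting $u_0$ with the same cut-off, we also get $\nabla^{\mathbf k}(P_tu_0-u_0)=O(t)$ there.

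On $\operatorname{supp}\chi$, the function $u$ stays between two positive constants. So a uniform $C^r$ bound for $u(s)$ near $\operatorname{supp}\chi$ gives one for $\chi f(u(s))$. By \eqref{eq:holder} and \eqref{eq:split}, it then gives a uniform $C^{r+\varsigma}$ bound for $u(t)$ near $K$. Starting from $r=0$, we find that all spatial derivatives of $u(t)$ are bounded on compact subsets of $\RR^d\setminus\{0\}$, uniformly in $t\le1$.

The same argument shows that $U$ is smooth near the origin. Here one starts Duhamel's formula at time $1/2$, takes any $\chi\in C_c^\infty(\RR^d)$, and notes that $u(s)$ has the same local regularity as $U$ for $s\in[1/2,1]$. Now (1) follows from
\[
\nabla^{\mathbf k}U(x)=|x|^{-\beta-|\mathbf k|}(\nabla^{\mathbf k}u)(|x|^{-\alpha},x/|x|),\qquad|x|\ge1 .
\]

\medskip\noindent\emph{Asymptotics.} By these bounds and \eqref{eq:split}, $u(s)-u_0=O(s)$ in $C^1$ on compact subsets of $\RR^d\setminus\{0\}$. Therefore $P_{t-s}\partial_1(\chi f(u(s)))=\partial_1(\chi f(u_0))+O(t)$. Taking the unit sphere as $K$, we obtain on it
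\[
u(t)-P_tu_0=t\,\partial_1f(u_0)+O(t^{1+1/\alpha}).
\]
Since $f(u_0)=M^{1+q}|x|^{-\beta-\alpha+1}$, rescaling with $t=|x|^{-\alpha}$ gives (2).

\medskip\noindent\emph{Stability.} For each $\ve>0$ we have $|v_0-u_0|\le\ve u_0+\sigma$, with $\sigma$ a finite measure of compact support. For large $t$,
\[
P_t\sigma(x)\le C_\ve\,p(t,x)\le C_\ve'\,t^{(\beta-d)/\alpha}u(t,x).
\]
By Theorem \ref{thm:crit}(2), $\limsup_{t\to\infty}\sup_x|v/u-1|\le C\ve$, with $C$ independent of $\ve$. This proves (3). \qed

\begin{thebibliography}{99}
\bibitem{BKY} J.-S. Baek, M. Kwak, K. Yu, Singular solutions of semilinear parabolic equations in several space dimensions, J. Korean Math. Soc. 34 (1997), no.~4.
\bibitem{BBS} M. Bank, M. Ben-Artzi, M. E. Schonbek, Viscous conservation laws in 1D with measure initial data, arXiv:1907.02807.
\bibitem{BP} P. Baras, M. Pierre, Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures, Applicable Anal. 18 (1984), 111--149.
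\bibitem{BFW} P. Biler, T. Funaki, W. A. Woyczy\'nski, Fractal Burgers equations, J. Differential Equations 148 (1998), 9--46.
\bibitem{BKW} P. Biler, G. Karch, W. A. Woyczy\'nski, Critical nonlinearity exponent and self-similar asymptotics for L\'evy conservation laws, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 613--637.
\bibitem{BJ} K. Bogdan, T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, Comm. Math. Phys. 271 (2007), 179--198.
\bibitem{BBL} F. Bolley, Y. Brenier, G. Loeper, Contractive metrics for scalar conservation laws, J. Hyperbolic Differ. Equ. 2 (2005), 91--107.
\bibitem{DIQ} N. De Nitti, L. I. Ignat, F. Quir\'os, Convection--diffusion equations with non-integrable initial data, arXiv:2611.22679.
\bibitem{EIQ} J. Endal, L. I. Ignat, F. Quir\'os, Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection, arXiv:2207.01874.
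\bibitem{EVZ} M. Escobedo, J. L. V\'azquez, E. Zuazua, A diffusion-convection equation in several space dimensions, Indiana Univ. Math. J. 42 (1993), 1413--1440.
\bibitem{IS} L. I. Ignat, D. Stan, Asymptotic behaviour of solutions to fractional diffusion-convection equations, arXiv:1703.02908.
\bibitem{JS1} T. Jakubowski, G. Serafin, Pointwise estimates for solutions of fractal Burgers equation, arXiv:1508.00370.
\bibitem{JS} T. Jakubowski, G. Serafin, Fractional Burgers equation with singular initial condition, arXiv preprint, July 2022.
\bibitem{LP} T.-P. Liu, M. Pierre, Source-solutions and asymptotic behavior in conservation laws, J. Differential Equations 51 (1984), 419--441.
\bibitem{Mat} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.
\bibitem{ZPKC} X. Zheng, D. Pilarczyk, G. Karch, M. Cannone, Large self-similar solutions of a convection--diffusion equation, arXiv:2610.07259.
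\end{thebibliography}
\end{document}
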